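\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Disintegration of simplicial homology]{Disintegration of simplicial homology for graded Banach algebras and regular semigroups}
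\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the Banach algebras, $\ell^1$-graded over an arbitrary semilattice, whose simplicial and cyclic homology disintegrate over the fibres. All fibres but one must be uniformly H-unital, and the algebra must act trivially on the bar complex of the remaining fibre. For strong semilattices this gives the exact range of validity of Choi's disintegration theorem. We also prove that the simplicial homology of $\ell^1(S)$, for a regular semigroup $S$, disintegrates over the maximal subgroups if and only if $S$ has bounded index. This contains the known results for Clifford semigroups, bands and Rees semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Many semigroups are assembled from simpler pieces indexed by a semilattice, and one would like to compute the homology of their convolution algebras piece by piece. After settling the case of semilattices in \cite{C1}, Choi considered in \cite{C2} a \emph{strong} semilattice of Banach algebras $(A_e)$, where products are formed using transition homomorphisms. His disintegration theorem asserts that the chains lying in a single fibre $A_e$ carry all the simplicial homology. He deduced that $\ell^1(S)$ is simplicially trivial when $S$ is a normal band or a Clifford semigroup of amenable groups.

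Choi, Gourdeau and White \cite{CGW} later proved simplicial triviality for all bands, which need not have transition homomorphisms. They suggested that some of their results should extend to the semilattice-graded algebras of Ghandehari, Hatami and Spronk \cite{GHS}. By Morita theory, Gourdeau, Gr{\o}nb{\ae}k and White \cite{GGW} reduced the homology of a Rees semigroup algebra to that of the underlying group algebra. For earlier results in degree one see \cite{Bl,BD}.

In this article we find a necessary and sufficient condition for disintegration, with no assumption on the semilattice, the fibres or the way in which they are multiplied (Theorem~\ref{t:main}). In particular, every graded algebra with uniformly H-unital fibres disintegrates. For strong semilattices, simplicial homology disintegrates precisely when the fibres are uniformly H-unital after deleting at most one of them (Theorem~\ref{t:strong}). Some condition is needed: the theorem of \cite{C2} is stated for arbitrary fibres, but Example~\ref{eg:fail}(a) is a two-dimensional counterexample. The applications in \cite{C2} are unaffected.

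For semigroups we can dispense with the semilattice as well. If $S$ is regular, then the simplicial homology of $\ell^1(S)$ disintegrates over the maximal subgroups if and only if there is an $N$ such that all $N$th powers lie in subgroups (Theorem~\ref{t:regular}). This covers all completely regular semigroups, and also the multiplicative semigroup of $n\times n$ matrices over any field. As a corollary we characterise the regular epigroups with weakly amenable convolution algebra.

For a finite semilattice and H-unital fibres, disintegration is an instance of Wodzicki's excision theorem \cite{Wod}. To obtain uniform bounds in the infinite case we borrow two ideas: from \cite{C1,C2}, that a tensor of given length involves only a subsemilattice of bounded size; and from \cite{CGW}, that it suffices to split a complex modulo terms of lower order. The converse uses the coproduct on the bar complex, and the theorem on regular semigroups uses the method of acyclic models.

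Two limitations should be noted. First, `disintegration' will mean an isomorphism on homology which survives tensoring with any Banach space. For semigroup algebras this is the same as an isomorphism on homology. Second, for gradings which are not strong, our proof of necessity uses simplicial and cyclic homology together; we have not decided whether simplicial homology alone is enough. Background may be found in \cite{Hel,How,Lod}.

\section{Definitions and preliminaries}

A semilattice $L$ is ordered by putting $f\preceq e$ when $ef=f$. Direct sums of Banach spaces are $\ell^1$-sums; the projective tensor product $\ptp$ distributes over them isometrically. We write $X'$ for the dual of $X$ and $\cB(E,X)$ for the bounded operators from $E$ to $X$.

\begin{defn}
A Banach algebra $A$ is \emph{graded over $L$}, with \emph{fibres} $A_e$, if $A=\bigoplus_{e\in L}A_e$ and $A_eA_f\subseteq A_{ef}$. It is a \emph{strong semilattice} if there are contractive homomorphisms $\phi_{f,e}:A_e\to A_f$, for $f\preceq e$, such that $\phi_{e,e}=\id$, $\phi_{g,f}\phi_{f,e}=\phi_{g,e}$ and
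\[ ac=\phi_{ef,e}(a)\,\phi_{ef,f}(c)\qquad(a\in A_e,\ c\in A_f). \]
\end{defn}

\subsection*{Weakly split complexes}
Unless otherwise stated, complexes consist of Banach spaces and vanish in negative degrees, and all maps and homotopies are bounded in each degree. A complex $X$ is \emph{split} if it has a contracting homotopy, and \emph{weakly split} if $X'$ has one. A family of complexes is \emph{uniformly} (weakly) split if its $\ell^1$-sum is (weakly) split. Equivalently, the contractions can be bounded in each degree independently of the member of the family. A chain map is a \emph{weak equivalence} if its mapping cone is weakly split. We use the following standard facts freely.

\begin{enumerate}[(W1)]
\item $X$ is split if and only if $\cB(E,X)$ is exact for all Banach spaces $E$ (take $E$ to be a space of cycles). A complex is exact if and only if its dual is, and $(E\ptp X)'=\cB(E,X')$. So $X$ is weakly split if and only if every $E\ptp X$ is exact, if and only if every $\cB(E,X')$ is exact.
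\item Hence $u$ is a weak equivalence if and only if every $\id_E\tp u$ is an isomorphism on homology, if and only if $u'$ is a homotopy equivalence. If such a map factors through a weakly split complex, then its domain and codomain are weakly split.
\item The inclusion of a degreewise complemented subcomplex is a weak equivalence if and only if the quotient is weakly split. It is a homotopy equivalence if and only if the quotient is split.
\item Tensoring with a complex $Y$ preserves weakly split complexes, weak equivalences, and maps with null-homotopic adjoint. (A homotopy with values in $X'$ acts on $\cB(Y,X')$ by composition.)
\item An exact complex of complemented subspaces of $\ell^1$-spaces is split, by the lifting property of $\ell^1$.
\end{enumerate}

Suppose that each $X_n$ is a \emph{finite} direct sum of closed subspaces, labelled by \emph{weights} from a totally ordered set, and that the differential does not increase weight. We write $\gr X$ for $X$ equipped with the weight-preserving part of the differential, and use the same notation for chain maps which do not increase weight.

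\begin{lemma}\label{l:weights}
If $\gr X$ is split, or weakly split, then so is $X$. If $\gr u$ is a weak equivalence then so is $u$.
\end{lemma}

\begin{proof}
First consider a weighted complex of vector spaces with $\gr X$ exact. The component of highest weight of a cycle is a cycle of $\gr X$, so subtracting a boundary lowers the highest weight. After finitely many steps we reach $0$; thus $X$ is exact. Now apply this to $\cB(E,X)$, to $E\ptp X$, and to mapping cones.
\end{proof}

\begin{lemma}\label{l:all-but-one}
Let $(X_i)_{i\in L}$ be complexes whose differentials are uniformly bounded in each degree. If $(X_i\ptp X_j)_{i\ne j}$ is uniformly weakly split, then $(X_i)_{i\neq p}$ is uniformly weakly split for some $p\in L$.
\end{lemma}

\begin{proof}
We first show that if $X$ and $Y$ are not exact then neither is $X\ptp Y$. Either some differential of $X$ has non-closed range, or some cycle is not a limit of boundaries. In both cases the Hahn--Banach theorem gives a degree $n$ and bounded sequences $x_k\in X_n$, $\xi_k\in X_n'$ with
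\[ dx_k\to0,\qquad \xi_k\circ d=0,\qquad \xi_k(x_k)=1. \]
Choose $y_k,\eta_k$ similarly for $Y$. If $X\ptp Y$ were exact, the open mapping theorem would give $z_k\to0$ with $dz_k=d(x_k\tp y_k)$. Then $x_k\tp y_k-z_k$ would be a boundary, so $(\xi_k\tp\eta_k)(z_k)=1$ for all $k$, which is absurd.

Applying this to $E\ptp X$ and $F\ptp Y$, we see that if $X\ptp Y$ is weakly split then so is $X$ or $Y$. Put $X_T=\bigoplus_{i\in T}X_i$. It follows that for disjoint $T,U\subseteq L$, one of $X_T$ and $X_U$ is weakly split.

If some $X_p$ is not weakly split, take $T=\{p\}$ and $U=L\setminus\{p\}$. Otherwise we claim that $X_L$ is weakly split. Suppose that $E\ptp X_L$ is not exact in degree $n$. Let $c_i<\infty$ be the infimum of the $c$ such that every $n$-cycle $z$ of $E\ptp X_i$ bounds a chain of norm at most $c\norm z$. The $c_i$ are unbounded, and hence are unbounded on each of two disjoint sets $T,U$. Then neither $E\ptp X_T$ nor $E\ptp X_U$ is exact, a contradiction.
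\end{proof}

\section{Hochschild homology for graded algebras}

Let $A$ be a Banach algebra. We index chains by their \emph{length}, so that $A^{\ptp n}$ is placed in degree $n\geq1$. For $i<n$ the face map $\partial_i$ multiplies the $i$th and $(i+1)$th factors. For $n\geq2$ put
\begin{align*}
\partial_n(a_1\tp\dots\tp a_n)&=a_na_1\tp a_2\tp\dots\tp a_{n-1},\\
t(a_1\tp\dots\tp a_n)&=(-1)^{n-1}a_n\tp a_1\tp\dots\tp a_{n-1},
\end{align*}
with $t=\id$ in length one, and let
\[ b'=\sum_{i=1}^{n-1}(-1)^{i-1}\partial_i,\qquad b=b'+(-1)^{n-1}\partial_n. \]
The differential $b'$ gives the \emph{bar complex} $\BAR(A)$, and $b$ gives the \emph{simplicial complex} $\cC(A)$. The \emph{cyclic complex} is $\cC(A)/(1-t)\cC(A)$. The usual groups $\cH_n(A,A)$ and $\cH^n(A,A')$ are the homology of $\cC(A)$ and its dual in length $n+1$. We call $A$ \emph{simplicially trivial} if $\cH^n(A,A')=0$ for all $n\geq1$.

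As in \cite{GGW}, $A$ is \emph{H-unital} if $\BAR(A)$ is weakly split; this is called strong H-unitality in \cite{Gr}. A family of algebras is \emph{uniformly H-unital} if its bar complexes are uniformly weakly split. This holds, for instance, if the algebras have left approximate identities $(u_\alpha)$ with a common bound: take weak$^*$ limits of the adjoints of $z\mapsto u_\alpha\tp z$.

\subsection*{Statement of the disintegration theorem}
Let $A$ be graded over $L$. For a word $w=(e_1,\dots,e_n)$ with letters in $L$, put $A_w=A_{e_1}\ptp\dots\ptp A_{e_n}$. Then $A^{\ptp n}=\bigoplus_wA_w$. The constant words span the \emph{diagonal} subcomplex of each of our three complexes; all other words are called \emph{mixed}.

\begin{defn}
The bar, simplicial or cyclic complex of $A$ \emph{disintegrates} if the inclusion of its diagonal subcomplex is a weak equivalence.
\end{defn}

Disintegration implies that the inclusion induces isomorphisms on homology and cohomology. By (W5), the converse holds when the fibres are $\ell^1$-spaces. We write $Q$ for the quotient of the space of chains by the diagonal, and identify it with the span of the mixed words. Thus the question is whether $(Q,b')$, $(Q,b)$ and $Q^{\rm cyc}=Q/(1-t)Q$ are weakly split.

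For $p\in L$ put $U_p=\bigoplus_{e\succ p}A_e$. Multiplication into the first or last factor defines chain maps
\[ \lambda:U_p\ptp\BAR(A_p)\to\BAR(A_p),\qquad \rho:\BAR(A_p)\ptp U_p\to\BAR(A_p), \]
where $U_p$ is placed in degree zero. We say that $A$ \emph{acts trivially} on $\BAR(A_p)$ if the adjoints of $\lambda$ and $\rho$ are null-homotopic. This is automatic if $A_p$ is H-unital.

\begin{thm}[Disintegration theorem]\label{t:main}
Let $A$ be a Banach algebra graded over a semilattice $L$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item the simplicial and cyclic complexes of $A$ both disintegrate;
\item the bar complex of $A$ disintegrates;
\item there is $p\in L$ such that $(A_e)_{e\ne p}$ is uniformly H-unital and $A$ acts trivially on $\BAR(A_p)$.
\end{enumerate}
Moreover, if the bar complexes of all the fibres are uniformly split, then the inclusion $\bigoplus_e\cC(A_e)\to\cC(A)$ is a homotopy equivalence.
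\end{thm}

In particular, uniform H-unitality of the fibres implies that all three complexes disintegrate and that $A$ is H-unital. If $A$ is H-unital, for instance unital, then (ii) shows that this sufficient condition is also necessary for (i).

\begin{thm}\label{t:strong}
Let $A$ be a strong semilattice of Banach algebras. Its simplicial complex disintegrates if and only if $(A_e)_{e\neq p}$ is uniformly H-unital for some $p\in L$. In that case the bar and cyclic complexes also disintegrate.
\end{thm}

\begin{eg}\label{eg:fail}
\begin{enumerate}[(a)]
\item Let $L$ have two elements, let both fibres be $\Cplx$ with the zero product, and let the transition map be the identity. Then $b=0$, so $\cH_n(A,A)$ has dimension $2^{n+1}$, while the diagonal contributes dimension $2$. Thus the disintegration theorem of \cite[\S3]{C2} fails for this algebra. The step which breaks down is normalisation with respect to a finite semilattice algebra that acts on $A$ without being a subalgebra of it.
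\item Unital fibres are not enough. Let $L=(\mathbb N,\min)$, let $A_k=\Cplx$ with product $x\cdot y=xy/k$, and let the transition maps between distinct fibres be zero. A contraction of $\BAR(A_k)'$ has norm at least $k$. By Theorem~\ref{t:strong} and (W5), the diagonal inclusion is not an isomorphism on simplicial homology.
\item Let $I$ be a Banach algebra which is not H-unital. Both $I\times\Cplx$ and the unitisation of $I$ are graded over a two-element semilattice, with the same fibres. The first satisfies the conditions of Theorem~\ref{t:main} and the second does not.
\end{enumerate}
\end{eg}

\subsection*{Two pieces of book-keeping}
The first is the usual argument behind the Connes--Tsygan sequence.

\begin{lemma}\label{l:cyclic}
Let $Q$ be the quotient of the space of chains by any degreewise complemented subspace which is invariant under $t$ and the faces. Suppose that $(Q,b)$ is weakly split. Then $(Q,b')$ is weakly split if and only if $Q^{\rm cyc}$ is.
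\end{lemma}

\begin{proof}
Put $K=((1-t)Q,b)$, and let $\mathsf N=1+t+\dots+t^{n-1}$ in length $n$. The identities $b(1-t)=(1-t)b'$ and $b'\mathsf N=\mathsf Nb$ give degreewise split exact sequences
\[ 0\to K\to(Q,b)\to Q^{\rm cyc}\to0,\qquad
0\to Q^{\rm cyc}\xrightarrow{\mathsf N}(Q,b')\xrightarrow{1-t}K\to0. \]
Tensor them with a Banach space, which we suppress. The first gives $H_n(Q^{\rm cyc})\cong H_{n-1}(K)$. So if $Q^{\rm cyc}$ is exact then so are $K$ and $(Q,b')$. If $(Q,b')$ is exact then $H_n(Q^{\rm cyc})\cong H_{n-2}(Q^{\rm cyc})$ for all $n$, and these groups vanish by induction.
\end{proof}

For a Banach algebra $R$, let $\BAR^\bullet(R)$ be the bar complex with one marked factor. In length $n$ it is the sum of $n$ copies of $R^{\ptp n}$, with elements written $(x,i)$ for $1\le i\le n$. The differential is $b'$, and a product involving the marked factor inherits the mark. There is an isomorphism of complexes
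\begin{equation}\label{eq:marked}
\BAR(R)\oplus\bigl(\BAR(R)\ptp\BAR(R)\bigr)\cong\BAR^\bullet(R),
\end{equation}
given by $x\mapsto(x,1)$ and $y\tp z\mapsto(y\tp z,m+1)-(y\tp z,m)$, where $y$ has length $m$. Indeed, this map is clearly bijective, and the two terms which multiply $y$ with $z$ cancel. It commutes with left multipliers acting on the first factor and right multipliers acting on the last.

Marks arise as follows. Consider a simplicial chain whose factors are of two kinds, both of which occur. Place the factors around a circle and mark the first. A \emph{run} is a maximal block of consecutive factors of one kind. Apply the power of $t$ which brings the start of the marked run to the front, keeping track of the mark. Since $t$ intertwines the signed faces $(-1)^{i-1}\partial_i$ cyclically, the part of $b$ which multiplies within runs becomes the differential of a tensor product, with one factor $\BAR^\bullet$ for the marked run and one factor $\BAR$ for each other run. For $b'$ the same holds with the factors placed on a line, and with no mark.

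\section{Splitting the mixed chains}

In this section $Q$ carries either of the differentials $b$, $b'$. Fix a total order $\le$ on $L$ which extends $\preceq$, and let $m(w)$ be the least letter of the word $w$. If $w'$ is a face of $w$, then $m(w')\le m(w)$, since $ef\preceq e$. Hence for any interval $J$ of $(L,\le)$, the mixed words with $m(w)\in J$ span a subquotient complex $Q_J$ of $Q$.

\begin{propn}\label{p:good}
If $(\BAR(A_e))_{e\in J}$ is uniformly weakly split, then $Q_J$ is weakly split. If it is uniformly split, then $Q_J$ is split.
\end{propn}

\begin{proof}
Let $w$ be a mixed word, and put $e=m(w)$. Write $w=ue^jv$, where $e^j$ is the leftmost maximal block of letters $e$. Let $\langle w\rangle$ be the subsemilattice generated by the letters of $w$. Give $w$ the weight $(r,k,l)$, ordered lexicographically, where
\begin{itemize}
\item $r$ is the number of $g\in\langle w\rangle$ with $g\le e$;
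\item $k$ is the number of letters of $w$ different from $e$;
\item $l$ is the length of $uv$.
\end{itemize}
In length $n$ we have $r<2^n$ and $k,l<n$, so only finitely many weights occur.

Let $w'$ be a mixed face of $w$. Then $\langle w'\rangle\subseteq\langle w\rangle$ and $m(w')\le e$. So $r$ does not increase, and it decreases if $m(w')<e$. Suppose that $m(w')=e$.

If neither of the two letters being multiplied is $e$, then $k$ decreases. If exactly one is $e$, then their product is at most $e$ and hence equals $e$, so again $k$ decreases. If both are $e$, then $r$ and $k$ are unchanged, and $l$ decreases unless the face is interior to the block $e^j$. This includes the last face of $b$: since $w$ is mixed, its first and last letters cannot both belong to that block.

Thus faces do not increase weight, and only those interior to $e^j$ preserve it. Up to signs and shifts of degree,
\[ \gr Q_J=\bigoplus_{(u,e,v)}A_u\ptp\BAR(A_e)\ptp A_v\qquad(e\in J), \]
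where $A_\emptyset=\Cplx$. The given contractions, applied to the middle factor, are uniformly bounded in each length. Lemma~\ref{l:weights} completes the proof.
\end{proof}

We now deal with the exceptional fibre.

\begin{propn}\label{p:exceptional}
If $p$ is as in Theorem~\ref{t:main}{\rm(iii)}, then $X=Q_{\{p\}}$ is weakly split.
\end{propn}

\begin{proof}
The spaces $\bigoplus_{e<p}A_e$ and $\bigoplus_{e\le p}A_e$ are ideals. The quotient of $A$ by the first is, as a Banach space, $I\oplus B$, where $I=A_p$ is an ideal and $B=\bigoplus_{e>p}A_e$. We give $B$ the product of the quotient algebra $(I\oplus B)/I$. This algebra is graded, with uniformly H-unital fibres, so it is H-unital by Proposition~\ref{p:good}.

In $I\oplus B$, the fibres $A_e$ with $e>p$ and $e\not\succ p$ annihilate $I$. So the left and right actions of $B$ on $V=\BAR(I)$ have null-homotopic adjoints. By \eqref{eq:marked} and (W4), so do its actions on $V^\bullet=\BAR^\bullet(I)$.

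The complex $X$ is spanned by the tensors whose factors lie in $I$ or $B$, with both kinds occurring. Write its differential as $d_0+d_1+d_2$, where $d_j$ lowers the number of $B$-factors by $j$. Thus $d_0$ multiplies two $I$-factors, and $d_2$ takes the $I$-component of a product of two $B$-factors. Moreover $d_1=d_B+d_{\rm act}$, where $d_B$ multiplies two factors in the algebra $B$ and $d_{\rm act}$ absorbs a $B$-factor into an adjacent $I$-factor.

Fix a Banach space $E$, and filter $Y=\cB(E,X')$ by the number of $B$-factors. The filtration is finite in each length. The first page of its spectral sequence is $H=H(Y,d_0')$, with differential induced by $d_1'$. It therefore suffices to prove that $(H,d_1')$ is exact.

Let $\nu$ be the number of runs of a tensor; when the differential is $b$, add $1$ if the marked factor lies in $B$. Then $d_0$ and $d_B$ preserve $\nu$, and $d_{\rm act}$ does not increase it. So $H$ is graded by $\nu$. By the argument of Lemma~\ref{l:weights}, with the order reversed, we may replace $d_{\rm act}$ by its $\nu$-preserving part $d^0_{\rm act}$. This absorbs an unmarked factor from a $B$-run of length at least two.

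The maps $d_0$, $d_B$ and $d^0_{\rm act}$ preserve the sequence of runs and the marked run, so we may fix these. The corresponding part of $X$ is then $Z\ptp V_1\ptp\dots\ptp V_s$, where
\begin{itemize}
\item each $V_i$ is $V$ or $V^\bullet$, and $d_0$ is the differential of their product;
\item $Z$ is a non-empty tensor product of copies of $\BAR(B)$ and $\BAR^\bullet(B)$, and $d_B$ is its differential.
\end{itemize}
Fix the lengths of the $B$-runs, and the position of the mark if it lies in one of them. Up to a permutation of factors and the usual signs, each term of $d^0_{\rm act}$ is the left or right action of $B$ on one $V_i$, tensored with an identity map. By (W4) its adjoint is null-homotopic with respect to $d_0'$, so it induces zero on $H$.

It remains to see that $(H,d_B')$ is exact. By \eqref{eq:marked} and (W4), $Z'$ has a contraction. This acts by composition on
$\cB(E\ptp V_1\ptp\dots\ptp V_s,Z')$, and anticommutes with $d_0'$. Hence it induces a contraction of $(H,d_B')$.
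\end{proof}

\section{Proving the main theorems}

\subsection*{What disintegration forces}

\begin{propn}\label{p:necessary}
Suppose that $(Q,b')$ is weakly split, and put $V_e=\BAR(A_e)$. Then $A$ acts trivially on every $V_e$, and $(V_e\ptp V_f)_{e\ne f}$ is uniformly weakly split.
\end{propn}

\begin{proof}
Let $W_e\subseteq\BAR(A)$ be spanned by the words whose letters have product $e$. Then $Q=\bigoplus_eW_e/V_e$, so the inclusions $\iota:V_e\to W_e$ are weak equivalences, and so is their sum.

For $a\in U_e$ and $z\in V_e$ of length $n$, both $a\tp z$ and $z\tp a$ lie in $W_e$, and
\[ b'(a\tp z)=az-a\tp b'z,\qquad b'(z\tp a)=b'z\tp a+(-1)^{n-1}za. \]
So $\iota\lambda$ and $\iota\rho$ are null-homotopic. As $\iota'$ is a homotopy equivalence, $\lambda'$ and $\rho'$ are null-homotopic. This proves the first assertion.

The coproduct
\[ \Delta(a_1\tp\dots\tp a_n)=\sum_{0<r<n}(a_1\tp\dots\tp a_r)\tp(a_{r+1}\tp\dots\tp a_n) \]
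is a chain map $\BAR(A)\to\BAR(A)\ptp\BAR(A)$. For $e\ne f$, its component in $W_e\ptp W_f$ vanishes on constant words, and so defines a chain map $\Delta_{e,f}:Q\to W_e\ptp W_f$. By (W4), the inclusions
\[ V_e\ptp V_f\to V_e\ptp W_f\to W_e\ptp W_f \]
are weak equivalences.

Here and below, each assertion is to be applied to the $\ell^1$-sum over all pairs $(e,f)$ of the type under discussion, with a separate copy of $Q$ for each pair. An $\ell^1$-sum of copies of $Q$ is weakly split, so the conclusions will be uniform.

\smallskip\noindent\emph{Comparable pairs.}
Let $e\succ f$. The words $e^if^j$ with $i,j\geq1$ span a subcomplex $P(e,f)$ of $Q$. On such a word, $\Delta_{e,f}$ is the sum of the cuts after $r$ letters, for $1\le r\le i$. Hence it maps $P(e,f)$ into $V_e\ptp W_f$.

Weight $P(e,f)$ by $i$, and weight $V_e\ptp W_f$ by the length of its first factor. Then $\gr\Delta_{e,f}$ is
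\[ \id\tp\iota:\ \bigoplus_{i\geq1}A_e^{\ptp i}\ptp V_f\longrightarrow\bigoplus_{i\geq1}A_e^{\ptp i}\ptp W_f, \]
which is a weak equivalence. By Lemma~\ref{l:weights}, so is $P(e,f)\to W_e\ptp W_f$. This map factors through $Q$. By (W2), $P(e,f)$ and $W_e\ptp W_f$ are weakly split, and hence so is $V_e\ptp V_f$. By symmetry, the complex $P(f,e)$ spanned by the words $f^je^i$ is also weakly split.

\smallskip\noindent\emph{Incomparable pairs.}
Let $g=ef$, which differs from both $e$ and $f$. The mixed words $e^ig^kf^j$ with $i,j,k\geq0$ span a subcomplex $X$ of $Q$. Those with $k\geq1$ span a subcomplex $K$, and $X/K=V_e\ptp V_f$.

The words of $K$ with $i=0$ span $P(g,f)$. If the quotient $K/P(g,f)$ is weighted by $j$, its associated graded complex is $\bigoplus_{j\geq0}P(e,g)\ptp A_f^{\ptp j}$. So $K$ is weakly split, by the comparable case and Lemma~\ref{l:weights}.

Now $\Delta_{e,f}$ kills every word containing $g$, and its restriction to $X$ is the composite
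\[ X\to X/K=V_e\ptp V_f\to W_e\ptp W_f. \]
This is a weak equivalence which factors through $Q$. Hence $V_e\ptp V_f$ is weakly split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (iii). For either differential, $Q$ has a three-step filtration whose quotients are $Q_J$ for $J=\{e:e<p\}$, $\{p\}$ and $\{e:e>p\}$. By Propositions~\ref{p:good} and~\ref{p:exceptional}, $(Q,b)$ and $(Q,b')$ are weakly split. Lemma~\ref{l:cyclic} now gives (i). The same lemma shows that (i) implies (ii). Proposition~\ref{p:necessary} and Lemma~\ref{l:all-but-one} show that (ii) implies (iii). The last assertion is Proposition~\ref{p:good} with $J=L$.
\end{proof}

\subsection*{Strong semilattices}

\begin{proof}[Proof of Theorem \ref{t:strong}]
In a strong semilattice, $a\in A_e$ acts on $A_p$ as $\phi_{p,e}(a)$ whenever $e\succ p$. So $a\tp z\mapsto\phi_{p,e}(a)\tp z$ is a null-homotopy of $\lambda$, and $\rho$ is treated similarly. Thus $A$ acts trivially on every $\BAR(A_p)$, and sufficiency follows from Theorem~\ref{t:main}.

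Conversely, suppose that $(Q,b)$ is weakly split. We use the contractive chain projection $\mu$ of $\cC(A)$ onto its diagonal introduced in \cite{C2}. On $A_w$ it applies the transition map into $A_g$ to each factor, where $g$ is the product of the letters of $w$. Its kernel is isomorphic to $(Q,b)$.

Define a contractive homomorphism $\theta_e:A\to A_e$ to be $\phi_{e,h}$ on $A_h$ if $h\succeq e$, and zero on the other fibres. Fix $e\neq f$ and put $g=ef$. Define $\sigma_e:A_e\to A$ by
\[ \sigma_e(a)=a-\phi_{g,e}(a)\quad\text{if }e\ne g,\qquad \sigma_e(a)=a\quad\text{if }e=g, \]
and define $\sigma_f$ likewise. The multiplication rule shows that these are homomorphisms of norm at most $2$ whose ranges annihilate each other. Also $\theta_e\sigma_e=\id$, $\theta_f\sigma_f=\id$, $\theta_f\sigma_e=0$ and $\theta_e\sigma_f=0$.

Applying $\sigma_e$ and $\sigma_f$ factorwise and concatenating therefore gives a chain map $j:V_e\ptp V_f\to\cC(A)$. Every word occurring in its range has product $g$, so $\mu$ acts there by applying $\theta_g$ to each factor. At least one of $\theta_g\sigma_e$ and $\theta_g\sigma_f$ vanishes. Hence $j$ takes values in $\ker\mu$.

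A left inverse for $j$ is the composite
\[ \cC(A)\to\cC(A_e\times A_f)\to\BAR^\bullet(A_e)\ptp V_f\to V_e\ptp V_f. \]
The first map is induced by $(\theta_e,\theta_f)$. The second projects onto the tensors with exactly two runs and with marked factor in $A_e$; it is a chain map because products between different runs vanish. The third forgets the mark. All these maps are bounded in each length independently of $e$ and $f$. So $(V_e\ptp V_f)_{e\ne f}$ is uniformly weakly split, and Lemma~\ref{l:all-but-one} applies.
\end{proof}

\section{Applications to $\ell^1$-convolution algebras}

\subsection*{Biflat fibres}
Recall that $R$ is \emph{biflat} with constant $K$ if the adjoint of the product map has a left inverse $r:(R\ptp R)'\to R'$ which is a bimodule map of norm at most $K$. Convolution algebras of amenable groups and of rectangular bands are biflat with constant $1$. The following is an extension of the kind suggested in \cite{CGW}.

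\begin{cor}\label{c:biflat}
A Banach algebra graded over a semilattice, whose fibres are biflat with a common constant, is simplicially trivial.
\end{cor}

\begin{proof}
On each fibre we use the standard homotopy
\[ (h\psi)(a_1,\dots,a_n)=r\bigl(\psi(\,\cdot\,,\,\cdot\,,a_2,\dots,a_n)\bigr)(a_1). \]
It has norm at most $K$. It contracts the dual bar complex, and it contracts the dual simplicial complex in lengths at least two. Now apply Theorem~\ref{t:main}.
\end{proof}

\subsection*{Regular semigroups}
A semigroup $S$ is \emph{regular} if $s\in sSs$ for all $s$. For each $x$ in such a semigroup, choose an idempotent $\varepsilon(x)$ with $\varepsilon(x)S=xS$. If $x$ lies in a subgroup, we take the identity of that subgroup. For bands, the H-unitality in the next lemma was proved in \cite[\S4]{CGW}, also by inserting local units.

\begin{lemma}\label{l:reg-H}
If $S$ is regular, then $\BAR(\ell^1(S))$ has a contraction of norm at most $n$ in length $n$.
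\end{lemma}

\begin{proof}
Given $s_1,\dots,s_n\in S$, put $x_j=s_1\cdots s_j$ and $e_j=\varepsilon(x_j)$, so that $e_jx_j=x_j$ and $e_je_{j+1}=e_{j+1}$. For $1\le j\le n$ let
\[ h_j(s_1\tp\dots\tp s_n)=e_1\tp\dots\tp e_j\tp x_j\tp s_{j+1}\tp\dots\tp s_n. \]
Then $\partial_1h_1=\id$, and $\partial_jh_j=\partial_jh_{j-1}$ for $j\geq2$. Also $\partial_ih_j=h_{j-1}\partial_i$ for $i<j$, and $\partial_ih_j=h_j\partial_{i-1}$ for $j+1<i\le n$. Hence $h=\sum_j(-1)^{j-1}h_j$ satisfies $b'h+hb'=\id$.
\end{proof}

By Theorem~\ref{t:main}, it follows that the convolution algebra of any semilattice of regular semigroups disintegrates over its components. We now ask when the reduction can be continued down to groups.

We recall some facts from \cite[Ch.~2]{How}. The maximal subgroup at an idempotent $e$ is the group of units of $eSe$. Every $\mathcal D$-class of a regular semigroup contains an idempotent. Idempotents $e,f$ are $\mathcal D$-related if and only if $uv=e$ and $vu=f$ for some $u\in eSf$ and $v\in fSe$. Writing $S^1$ for $S$ with a new identity adjoined, $x$ lies in a subgroup if and only if $x\in x^2S^1\cap S^1x^2$.

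The \emph{index} $\ind(s)$ is the least $k\geq1$ such that $s^k$ lies in a subgroup, or $\infty$ if there is none. If every index is finite, $S$ is an \emph{epigroup}. The next lemma is well known.

\begin{lemma}\label{l:index}
\begin{enumerate}[\rm(a)]
\item If $s^k$ lies in a subgroup with identity $e$, then $se=es$ is a unit of $eSe$, and $s^m$ lies in a subgroup for all $m\geq k$.
\item $\ind(yx)\le\ind(xy)+1$ for all $x,y\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z$ be the group inverse of $s^k$. Then $se=s^ksz\in eS$ and $es=zss^k\in Se$, so $se=ese=es$. Hence $(se)^m=s^m$ for $m\geq k$, and both claims follow.

(b) If $(xy)^k$ lies in a subgroup, then $(xy)^k\in(xy)^{2k+2}S^1$. So
\[ (yx)^{k+1}=y(xy)^kx\in(yx)^{2k+2}S^1. \]
The same holds on the other side.
\end{proof}

Choose one idempotent in each $\mathcal D$-class $D$, and let $G_D$ be its maximal subgroup. Put
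\[ \cC^{\rm gp}(S)=\bigoplus_D\cC(\ell^1(G_D))\subseteq\cC(\ell^1(S)). \]

\begin{thm}\label{t:regular}
For a regular semigroup $S$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item the inclusion $\cC^{\rm gp}(S)\to\cC(\ell^1(S))$ is a homotopy equivalence;
\item this inclusion induces a surjection onto $\cH_0(\ell^1(S),\ell^1(S))$;
\item the index is bounded on $S$.
\end{enumerate}
In this case the inclusion is also a weak equivalence of cyclic complexes.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By the open mapping theorem there is a constant $K$ such that each $s\in S$ can be written as $z+bw$, where $z$ is supported on $\bigcup G_D$ and $\norm w\le K$. The bounded function $f_m=\min(\ind-1,m)$ vanishes on subgroups, and $\norm{f_m\circ b}\le1$ by Lemma~\ref{l:index}(b). Hence $f_m(s)\le K$ for all $m$, which gives (iii).

Now assume that all $N$th powers lie in subgroups. We work first in the regular monoid $M=S^1$, where $\{1\}$ is a $\mathcal D$-class and $\varepsilon(1)=1$. For an idempotent $e$, let $\bar e$ be the chosen idempotent in its $\mathcal D$-class. Pick $u_e\in\bar eMe$ and $v_e\in eM\bar e$ with $u_ev_e=\bar e$ and $v_eu_e=e$, taking $u_e=v_e=e$ when $e=\bar e$.

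\smallskip\noindent\emph{Step 1: the models.}
Give $P=\{(i,j)\in\Z^2:i\le j\}$ the product order. For $n\geq0$ let $\tau$ be translation by $(n+1,n+1)$. Let $K^n$ be the algebraic chain complex, over $\Cplx$, of the simplicial set whose $k$-simplices are the sequences
\[ y_0\le y_1\le\dots\le y_k\le\tau y_0\qquad(y_i\in P), \]
with faces given by deleting an entry.

This simplicial set is contractible. The analogous construction for $\Z$ gives the ordered simplicial complex of subsets of diameter at most $n+1$. That complex is contractible, since its restriction to any finite interval collapses to a point by successively deleting endpoints. The construction for $\Z^2$ gives the product of two copies of it. Finally, $(i,j)\mapsto(\min(i,j),j)$ is an order-preserving retraction of $\Z^2$ onto $P$ which commutes with $\tau$.

For $n\geq1$ and $0\le r\le n$, extend the increasing injection $\{0,\dots,n-1\}\to\{0,\dots,n\}$ which omits $r$ to a map $\delta^r:\Z\to\Z$ satisfying $\delta^r(i+n)=\delta^r(i)+n+1$. Acting on both coordinates, it gives a chain map $K^{n-1}\to K^n$. Put $\delta=\sum_r(-1)^r\delta^r$, so that $\delta\delta=0$. The simplices
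\[ \alpha_n=\bigl((i,i)\bigr)_{i=0}^n,\qquad \beta_n=\bigl((i,i+N(n+1))\bigr)_{i=0}^n \]
satisfy $d\alpha_n=\delta\alpha_{n-1}$ and $d\beta_n=\delta\beta_{n-1}$. Since $K^n$ has the homology of a point, we can choose recursively finite chains $\gamma_n\in K^n_{n+1}$ such that
\begin{equation}\label{eq:models}
d\gamma_n=\alpha_n-\beta_n-\delta\gamma_{n-1}\qquad(\gamma_{-1}=0).
\end{equation}
Indeed the right-hand side is a cycle, and has augmentation zero when $n=0$. These chains depend only on $n$ and $N$.

\smallskip\noindent\emph{Step 2: evaluating the models.}
Extend $\mathbf s=(s_0,\dots,s_n)\in M^{n+1}$ periodically to $\Z$, and put $s(i,j]=s_{i+1}\cdots s_j$, with $s(i,i]=1$. For $x=(i,j)\in P$ let $e(x)=\varepsilon(s(i,j])$. If $x\le y=(i',j')$, then
\[ s(i,i']\,e(y)\in s(i,j']M\subseteq s(i,j]M=e(x)M. \]
So $e(x)\,s(i,i']\,e(y)=s(i,i']\,e(y)$. It follows that the elements
\[ F(x,y)=u_{e(x)}\,s(i,i']\,v_{e(y)} \]
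satisfy $F(x,y)F(y,z)=F(x,z)$ for $x\le y\le z$. Also $F(\tau x,\tau y)=F(x,y)$. Therefore
\[ \ev_{\mathbf s}(y_0,\dots,y_k)=F(\tau^{-1}y_k,y_0)\tp F(y_0,y_1)\tp\dots\tp F(y_{k-1},y_k) \]
defines a chain map from $K^n$ to $\cC(\ell^1(M))$, which takes $k$-simplices to tensors of length $k+1$.

The tuple $\mathbf s'=\partial_{r+1}\mathbf s$ satisfies $s'(i,j]=s(\delta^ri,\delta^rj]$, so $\ev_{\mathbf s}\delta^r=\ev_{\mathbf s'}$. Also $\ev_{\mathbf s}(\alpha_n)=\mathbf s$. Define
\[ \mu(\mathbf s)=\ev_{\mathbf s}(\beta_n),\qquad h(\mathbf s)=\ev_{\mathbf s}(\gamma_n). \]
These extend to bounded operators, with $\norm\mu\le1$ and $\norm h\le\norm{\gamma_n}_1$ in length $n+1$. Then $\mu$ is a chain map, and \eqref{eq:models} gives
\begin{equation}\label{eq:homotopy}
bh+hb=\id-\mu.
\end{equation}

\smallskip\noindent\emph{Step 3: the range of $\mu$.}
Put $\sigma_i=s(i,i+n+1]$, and let $e_i$ be the identity of the subgroup containing $\sigma_i^N$. Then $\mu(\mathbf s)=g_0\tp\dots\tp g_n$, where
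\[ g_i=u_{e_{i-1}}s_iv_{e_i}\in\bar e_{i-1}M\bar e_i. \]
By multiplicativity of $F$ we have $g_{i+1}\cdots g_{i+n+1}=u_{e_i}\sigma_iv_{e_i}$. This is a unit of $\bar e_iM\bar e_i$, by Lemma~\ref{l:index}(a).

Each $g_i$ is the first factor of one such product and the last factor of another. So it has a right and a left inverse in $\bar e_iM\bar e_{i-1}$, and these must coincide. Consequently $\bar e_{i-1}$ and $\bar e_i$ are $\mathcal D$-related, hence equal, and all the $g_i$ lie in one group $G_D$. If all the $s_i$ already lie in one $G_D$, then $g_i=s_i$.

Thus $\mu$ is a projection onto $\cC^{\rm gp}(M)$. By \eqref{eq:homotopy}, the inclusion of $\cC^{\rm gp}(M)$ in $\cC(\ell^1(M))$ is a homotopy equivalence.

\smallskip\noindent\emph{Step 4: removing the identity.}
This inclusion factors as
\[ \cC^{\rm gp}(S)\oplus\cC(\Cplx1)\longrightarrow\cC(\ell^1(S))\oplus\cC(\Cplx1)\longrightarrow\cC(\ell^1(M)). \]
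The algebra $\ell^1(M)$ is graded over a two-element semilattice, with fibres $\ell^1(S)$ and $\Cplx1$. By Lemma~\ref{l:reg-H} and Theorem~\ref{t:main}, the second map is a homotopy equivalence. Hence so is the first, which proves (i).

The assertion about cyclic complexes follows from (i) and Lemmas~\ref{l:reg-H} and~\ref{l:cyclic}.
\end{proof}

\begin{rem}
For a Clifford semigroup, $\mu$ is the projection used in \cite{C2}. In length one, \eqref{eq:homotopy} reflects the known fact that every element of a regular epigroup is joined to a group element by a sequence of moves $xy\mapsto yx$; see \cite{Kud}.
\end{rem}

Bands and Clifford semigroups have index $1$, and Rees semigroups have index at most $2$. So Theorem~\ref{t:regular} contains the corresponding computations of simplicial homology in \cite{C2,CGW,GGW}. It also applies to the multiplicative semigroup $M_n(\mathbb F)$ over any field, which is regular with index at most $n$. Here the groups $G_D$ are $GL_r(\mathbb F)$ for $0\le r\le n$.

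Our last result extends the weak amenability results of \cite{Bl,BD} for completely regular, Clifford and Rees semigroups. Recall that $A$ is \emph{weakly amenable} if $\cH^1(A,A')=0$.

\begin{cor}
Let $S$ be a regular epigroup. Then $\ell^1(S)$ is weakly amenable if and only if the index is bounded on $S$. If every subgroup of $S$ is amenable, these conditions are also equivalent to simplicial triviality of $\ell^1(S)$.
\end{cor}

\begin{proof}
Suppose that the index is bounded. By Theorem~\ref{t:regular}, the simplicial cohomology of $\ell^1(S)$ is that of the $\ell^\infty$-product of the complexes $\cC(\ell^1(G_D))'$. Group algebras are weakly amenable \cite{Joh}, and the proof in \cite{DG} implements each derivation $\mathsf D:\ell^1(G)\to\ell^\infty(G)$ by an element of norm at most $2\norm{\mathsf D}$. So the first cohomology group vanishes. If the $G_D$ are amenable, the homotopies in Corollary~\ref{c:biflat} show that all the higher groups vanish too.

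Conversely, suppose that $\ell^1(S)$ is weakly amenable. The function $(x,y)\mapsto\ind(xy)-\ind(yx)$ is a simplicial $1$-cocycle, and is bounded by Lemma~\ref{l:index}(b). So there is $f\in\ell^\infty(S)$ such that $\psi=\ind-f$ satisfies $\psi(xy)=\psi(yx)$. Extend $\psi$ to $S^1$ by $\psi(1)=0$.

Given $s\in S$, carry out Steps 1--3 above for the single tuple $(s)$, with $N=\ind(s)$. We obtain a group element $g\in S$ such that $s-g$ is the boundary of a finite chain. Hence $\psi(s)=\psi(g)$, and so $\ind(s)\le1+2\norm f_\infty$.
\end{proof}

\end{document}
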